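\documentclass{amsart}
\usepackage{amssymb,tikz,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Int}{int}

\title[Seifert surfaces for alternating links in $B^4$]{Seifert surfaces for non-split, alternating links are standard in the 4-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Miller, and Yoo proved that a Seifert surface for a non-split, alternating link is determined by its genus, up to smooth isotopy rel.\ boundary in the 4-ball. We give a short proof. A single innermost curve argument and an induction on crossings show that every such surface is isotopic in the 4-ball to the surface from Seifert's algorithm, summed with standard tori. The proof uses neither the Kakimizu complex nor the Crossing Tube Lemma.
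\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Seifert surfaces of an alternating link after they have been pushed into $B^4$.

\begin{conventions}
We work in the smooth, oriented category and suppress the rounding of corners. A \emph{Seifert surface} for a link $L\subset S^3$ is a compact surface in $S^3$ with boundary $L$. It may be disconnected, but each component must have boundary. We write $S\simeq S'$ if $S$ and $S'$ are isotopic rel.\ boundary in $B^4$ once their interiors are pushed in. For connected $S$, we write $S\#kT$ for the connected sum of the pushed-in surface with $k$ copies of the standard torus $T\subset S^4$.
\end{conventions}

Our goal is a simpler proof of the following result.

\begin{theorem}[Kim--Miller--Yoo \cite{KMY}]\label{thm:main}
If $S_1$ and $S_2$ are Seifert surfaces of equal genus for a non-split, alternating link, then $S_1\simeq S_2$.
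\end{theorem}

We prove it in a form that names the isotopy class.

\begin{theorem}\label{thm:standard}
Let $\D$ be a connected, alternating diagram of a link $L$, and let $F$ be a surface obtained from $\D$ by Seifert's algorithm. Then every Seifert surface $S$ for $L$ is connected, and $S\simeq F\#kT$ for some $k\geq0$.
\end{theorem}

\begin{corollary}[\cite{KMY}]\label{cor:union}
If two Seifert surfaces for a non-split, alternating link are pushed into opposite hemispheres of $S^4$, then their union bounds a smooth handlebody.
\end{corollary}

Livingston \cite{Liv} proved a uniqueness theorem of this kind for connected surfaces bounding an unlink. For general knots, uniqueness fails by work of Hayden, Kim, Miller, Park, and Sundberg \cite{HKMPS}. The fourth dimension is needed even in the alternating case: Hirasawa and Sakuma \cite{HS} found minimal genus surfaces for alternating links that Seifert's algorithm does not produce from any alternating diagram.

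The proof in \cite{KMY} compares two unknown surfaces with each other. It first joins them by a sequence of successively disjoint incompressible surfaces of controlled genus, refining Kakimizu's argument in the infinite cyclic cover \cite{Kak}. It then applies Kindred's Crossing Tube Lemma \cite{Kin} to the union of two consecutive surfaces, which gives a common band along which to cut.

We instead compare one unknown surface $S$ with $F$. Since $F$ has a band at \emph{every} crossing, it is enough to find a band of $S$ at \emph{some} crossing, and the two surfaces never need to be disjoint. We find the band by following one edge of the diagram into one innermost disk (Lemma~\ref{lem:band}). Apart from general position and isotopy extension, the only outside result we use is the classical fact that closed surfaces in $S^3$ are unknotted in $S^4$. In particular, we do not assume that $F$ has minimal genus \cite{Cro,Mur} or that $S$ is connected \cite{AK}. Both facts come out of the induction.

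Several of the ideas are due to others. Induction by cutting a band at a crossing goes back to Gabai \cite{Gab}. The closest earlier work is that of Adams and Kindred \cite{AK}, who used this induction to determine the genera and slopes of spanning surfaces for alternating links. Lemma~\ref{lem:band} is a version of their Lemma~5.1, and the method of innermost curves on the projection sphere is Menasco's \cite{Men}. From \cite{KMY} we take the observation that a common band does not obstruct an isotopy in $B^4$. Lemma~\ref{lem:surgery} is a known fact (compare \cite{Boy} and \cite[Lemma~3.1]{KMY}), which we reprove. Our contribution is the short proof of Lemma~\ref{lem:band} and its use to bypass the two main ingredients of \cite{KMY}.

\section{Crossing bands}\label{sec:band}

\begin{definition}
Let $S$ be a Seifert surface for $L$, and let $E\subset S^3\setminus L$ be a disk with $E\cap S=\partial E$. To \emph{surger} $S$ along $E$, replace an annular neighborhood of $\partial E$ in $S$ by two parallel copies of $E$, and discard the closed component if one appears. The curve $\partial E$ may be inessential. A \emph{reduction} of $S$ is a Seifert surface obtained from $S$ by finitely many surgeries and isotopies rel.\ boundary in $S^3$.
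\end{definition}

An isotopy of Seifert surfaces that preserves $L$ setwise can be reparametrized to fix $L$ pointwise, so we allow these isotopies too.

At a crossing $c$ of a diagram there are two half-twisted bands, one from each checkerboard surface. Exactly one is compatible with the orientation of the link. This is the band used in Seifert's algorithm, and we call it $b_c$.

\begin{lemma}\label{lem:band}
Let $\D$ be a connected, alternating diagram of $L$ with at least one crossing. Every Seifert surface for $L$ has a reduction that contains $b_c$ for some crossing $c$.
\end{lemma}

We set up the proof as in Figure~\ref{fig:band} (left). View $\D$ as a 4-valent graph in a sphere $P\subset S^3$, and let $H$ be the closed ball above $P$. Place $L$ along $\D$, except that at each crossing $c$ the understrand dips below $P$ along a small semicircle centered at $c$. This semicircle bounds a vertical half-disk $\Delta_c$. Let $\gamma_c$ be the vertical radius of $\Delta_c$, and call the two horizontal radii the \emph{gaps} at $c$. These are the gaps one leaves when drawing a crossing. All three radii join the overstrand to the understrand, and they are isotopic through $\Delta_c$.

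Because $\D$ is alternating, each edge of $\D$ consists of \emph{one} gap followed by an arc of $L$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\begin{scope}
\fill[black!8] (-1.2,0) arc (180:360:1.2) -- cycle;
\draw[dashed] (-1.2,0)--(1.2,0);
\draw[very thick] (-1.8,0)--(-1.2,0) arc (180:360:1.2) --(1.8,0);
\draw[blue,thick] (0,0)--(0,-1.2);
\draw[red,thick] (0,0)--(0,.8);
\draw[red,thick] (-.55,.8)--(-.55,0) arc (180:360:.55) --(.55,.8);
\fill (0,0) circle (2pt);
\node[above left] at (0,0) {$c$};
\node[blue,right] at (0,-.85) {$\gamma_c$};
\node[red,right] at (.55,.6) {$S$};
\node[above] at (-1.55,0) {$L$};
\end{scope}
\begin{scope}[xshift=3.1cm,yshift=-.2cm]
\fill[red!10] (0,-1) rectangle (.75,1);
\draw[red!60,line width=3.5pt] (0,-1)--(0,1);
\draw[red!60,line width=2pt] (.75,-1)--(.75,1);
\draw[very thick] (0,-1)--(0,1) (1.2,0)--(2.6,0);
\draw[dashed] (0,0)--(1.2,0);
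\fill (0,0) circle (2pt) (.75,0) circle (1.6pt);
\node[left] at (-.05,0) {$c$};
\node[above right] at (.75,0) {$q$};
\node at (.38,.6) {$E$};
\node[red,right] at (.75,-.7) {$C$};
\node[above] at (2.3,0) {$e$};
\end{scope}
\begin{scope}[xshift=7cm,yshift=-.2cm]
\fill[red!10] (0,-1)--(2.6,-1)--(2.6,0)--(1.7,0)--(1.7,1)--(0,1)--cycle;
\draw[blue!45,line width=5pt] (0,-.45)--(1.7,-.45) arc (270:360:.45);
\draw[red!60,line width=3.5pt] (0,-1)--(0,1) (1.7,0)--(2.6,0);
\draw[red!60,line width=2pt] (1.7,1)--(1.7,0);
\draw[very thick] (0,-1)--(0,1) (1.2,0)--(2.6,0);
\draw[dashed] (0,0)--(1.2,0);
\fill (0,0) circle (2pt) (1.7,0) circle (1.6pt);
\node[left] at (-.05,0) {$c$};
\node[above left] at (1.7,0) {$q$};
\node at (.6,.6) {$E$};
\node[red,right] at (1.7,.7) {$C$};
\node[blue] at (1,-.76) {$b$};
\node[right] at (2.6,0) {$e$};
\end{scope}
\end{tikzpicture}
\caption{Left: side view of $\Delta_c$, with the gaps dashed. The overstrand passes through $c$, perpendicular to the page. Center and right: the two cases in the proof of Lemma~\ref{lem:band}, seen from above. Only part of $E$ is drawn, and curves in its interior are omitted.}\label{fig:band}
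\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Among all reductions of the given surface that are transverse to the arcs $\gamma_c$, choose one, $S$, whose interior meets $\bigcup_c\gamma_c$ in as few points as possible.

We first put $S$ in position without changing this number. Near the endpoints of each $\gamma_c$, rotate $S$ about $L$, never across $\gamma_c$, until it points directly away from $\gamma_c$. A thin neighborhood of $\gamma_c$ in $\Delta_c$ then meets $\Int S$ in parallel arcs, one through each point of $\gamma_c\cap\Int S$. Expand this neighborhood to fill $\Delta_c$, by an ambient isotopy that preserves $L$ and fixes $\gamma_c$. This arranges that:
\begin{enumerate}
\item $S$ rises from $L$ into $H$ near each crossing point $c$, and hangs below $L$ along each semicircle, including its endpoints;
\item each gap at $c$ meets $\Int S$ transversely, in as many points as $\gamma_c$ does.
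\end{enumerate}
Elsewhere, put $S$ in general position with respect to $P$.

The closure of $S\cap\Int H$ now meets $P$ in disjoint circles. They are made up of the curves of $P\cap\Int S$ and the segments of $L$ along which $S$ rises into $H$. At an end of such a segment, $S$ twists through $P$ and the circle turns off $L$ to one side. (The local model is $S=\{z=xy,\ y\geq0\}$ and $H=\{z\geq0\}$.) By (1), every crossing lies in the interior of one of these segments, and no endpoint of a semicircle lies on a circle.

Let $C$ be innermost \emph{among the circles that contain a crossing}. Then $C$ bounds a disk $E\subset P$ with no crossing in its interior. A sphere just above $P$ contains a parallel copy $E^+$ of $E$ with boundary on $S$. Surger $S$ along the circles of $S\cap\Int E^+$, innermost first, and then along $E^+$. The resulting reduction $S'$ contains a disk $E'\subset H$ that has boundary $C$ and is parallel to $E$. The surgeries take place in $\Int H$, so they create no new intersections with the gaps or the arcs $\gamma_c$.

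Fix a crossing $c$ on $C$. Near $c$, the circle $C$ runs along the overstrand, so one of the two gaps at $c$ starts into $E$. Call this gap $g$, and let $e$ be the edge of $\D$ that begins with $g$. The far end of $e$ is a crossing, so it is not in $\Int E$. Hence $e$ returns to $C$. Let $q$ be the first point where it does, and let $\sigma\subset E$ be the segment of $e$ from $c$ to $q$. Either $q$ lies in the interior of $g$, or it lies on $L$.

\smallskip
\emph{Case 1: $q$ lies in the interior of $g$} (Figure~\ref{fig:band}, center). Here $g$ crosses $S'$ at $q$ and leaves $E$. Lift $\sigma$ through $H$ onto $E'$, and then push it slightly past $E'$. This turns $g$ into an arc $g'$ that starts at $c$, runs along the side of $E'$ facing away from $E$, and rejoins $g$ just beyond $q$. The arc $g'$ meets $\Int S'$ only at points of $g$ beyond $q$. By (2), it has fewer such points than $\gamma_c\cap\Int S$.

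The isotopy from $\gamma_c$ to $g$ to $g'$ avoids the other vertical arcs and meets $L$ only at the endpoints of the moving arc. It therefore extends to an ambient isotopy that preserves $L$ and fixes the other vertical arcs. The inverse isotopy carries $S'$ to a reduction that meets the vertical arcs fewer times than $S$ does. This contradicts the choice of $S$.

\smallskip
\emph{Case 2: $q$ lies on $L$} (Figure~\ref{fig:band}, right). Since $q$ is the first point of $C$ on $e\cap L$, it is an end of a segment of $C\cap L$. So $C$ arrives at $q$ from one side of $e$ and continues forward along $e$. Let $R$ be the region of $\D$ on the other side of $e$. All points of $R$ that are close to $\sigma$ on this side lie in $E$. Thus $E$ contains a band $b$ running through $R$ alongside $\sigma$, with one end on the overstrand next to $c$ and the other end on $e$ just beyond $q$. Both ends lie in $C$, and $b$ is otherwise disjoint from $L$.

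The disk $E'$ contains a parallel band with the same ends, which is isotopic to $b$ through $H$. Moreover, $b$ cuts off the corner of $R$ at $c$, so it slides within the checkerboard surface containing $R$ to the half-twisted band at $c$. Extend these isotopies of bands to an ambient isotopy preserving $L$. It carries $S'$ to a reduction that contains this half-twisted band. That reduction is an oriented surface with oriented boundary $L$, so the band is $b_c$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Identify a collar of $\partial B^4$ with $S^3\times[0,3]$, and call the second coordinate \emph{depth}.

\begin{observation}\label{obs:depth}
A pushed-in Seifert surface $S$ is the graph of a depth function on $S$, and linear interpolation shows that the choice of function does not matter. So if $S$ is cut along arcs or circles into subsurfaces $A$ and $B$, we may push $A$ to depth $1$ and $B$ to depth $2$. This gives
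\[
(L\times[0,1])\cup(A\times\{1\})\cup(\partial B\times[1,2])\cup(B\times\{2\}).
\]
Beyond depth $3/2$, this surface is $B$ pushed into a smaller 4-ball. The rest depends only on $L$ and $A$.
\end{observation}

We use the following classical fact about closed surfaces.

\begin{theorem}[Hosokawa--Kawauchi {\cite[\S1]{HK}}]\label{thm:closed}
A closed, connected surface of genus $k$ in $S^3\subset S^4$ is isotopic in $S^4$ to the standard surface of genus $k$, that is, to the connected sum of $k$ copies of $T$.
\end{theorem}

\begin{lemma}\label{lem:surgery}
If a Seifert surface $S$ has a connected reduction $S'$, then $S$ is connected and $S\simeq S'\#kT$ for some $k\geq0$.
\end{lemma}

\begin{proof}
Working backward from $S'$, it suffices to treat one surgery along a disk $E$. We may assume that $\partial E$ separates its component of $S$. Indeed, if it does not, choose a circle in $S$ meeting $\partial E$ once, and band two parallel copies of $E$ together along this circle. The new disk cuts a punctured torus off $S$, and surgery along it also yields $S'$, up to isotopy.

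Since $S'$ is connected, the surgery must discard one of the two sides of $\partial E$. Thus $S=A\cup B$, where $A$ and $B$ are connected, $\partial B=\partial E$, and $S'=A\cup E$. In particular, $S$ is connected. Push $S$ in as in Observation~\ref{obs:depth}. The 3-sphere at depth $3/2$ meets the result in the unknot $\partial E$. It splits the result as the connected sum of the pushed-in surface $A\cup E$ and the closed surface $B\cup E$. The latter lies in $S^3$, so it is standard by Theorem~\ref{thm:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
The surface $F$ is connected because $\D$ is. We induct on the number of crossings of $\D$.

Suppose there are no crossings, so that $F$ is a disk. The surfaces $S$ and $F$ induce the same framing on $L$, so we may isotope $S$ until its interior meets $F$ in circles. Surger $S$ along these circles, innermost on $F$ first, and then along a parallel copy of $F$. This shows that $F$ is a reduction of $S$, and Lemma~\ref{lem:surgery} applies.

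Suppose next that $\D$ has a nugatory crossing. Untwisting it gives a connected, alternating diagram of $L$ with one fewer crossing and one fewer Seifert circle. Seifert's algorithm for the new diagram therefore gives a surface $F_1$ with $\chi(F_1)=\chi(F)$. The inductive hypothesis, applied to both $F$ and $S$, shows that $F\simeq F_1$, that $S$ is connected, and that $S\simeq F_1\#kT\simeq F\#kT$.

Finally, suppose that $\D$ has crossings and that none is nugatory. By Lemmas~\ref{lem:band} and~\ref{lem:surgery}, we may replace $S$ by a reduction and assume that it contains $b_c$ for some $c$. The surface $F$ contains $b_c$ as well. Cut along this band to write
\[
S=b_c\cup S_0,\qquad F=b_c\cup F_0.
\]
Then $S_0$ and $F_0$ are Seifert surfaces for the same link. Its diagram $\D_0$ is the oriented smoothing of $\D$ at $c$, which is alternating, and is connected because $c$ is not nugatory. The surface $F_0$ comes from Seifert's algorithm for $\D_0$. By induction, $S_0$ is connected and $S_0\simeq F_0\#kT$. Hence $S$ is connected. Push both $S$ and $F$ in as in Observation~\ref{obs:depth}, with $A=b_c$. They agree up to depth $3/2$. Performing the isotopy from $S_0$ to $F_0\#kT$ in the smaller 4-ball gives $S\simeq F\#kT$.
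\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an alternating diagram of the link. It is connected because the link is non-split. By Theorem~\ref{thm:standard}, $S_i\simeq F\#k_iT$ for $i=1,2$. The genera agree, so $k_1=k_2$ and $S_1\simeq S_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:union}]
Apply Theorem~\ref{thm:standard} in each hemisphere. The union becomes the connected sum of $\partial(F\times[-1,1])$ with standard tori, where $F\times[-1,1]$ lies in a bicollar of the equator. Each summand bounds a handlebody, and so does their sum.
\end{proof}

\section{An open question}

Kim, Miller, and Yoo ask whether Theorem~\ref{thm:main} holds for almost-alternating knots \cite[\S4]{KMY}. Our argument does not settle this. The proof of Lemma~\ref{lem:band} uses alternation only to know that the edge $e$ contains no gap other than $g$. In an almost-alternating diagram, up to two edges have a gap at each end, and $q$ could lie in the second gap of such an edge.

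\begin{question}
For which almost-alternating diagrams can the circle $C$ and the crossing $c$ always be chosen so that this third case does not occur?
\end{question}

\end{document}
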